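\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\allowdisplaybreaks

\title{Dimension-free spectral reduction for Wasserstein transport\\ between elliptical distributions}
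\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and R\"uschendorf reduced the quadratic Wasserstein distance between two elliptical distributions on $\R^d$ to a transport problem with one coordinate for each distinct eigenvalue of the Bures matrix $K$. For generic covariances, this problem is still $d$-dimensional. We show that, up to an error $\eps\tr K$, it can be replaced by a problem of the same form in dimension
$\exp(O(\sqrt{\log(1/\eps)\log\log(1/\eps)}))=\eps^{-o(1)}$.
This holds for every $d$, every pair of positive definite covariance matrices and every pair of radial laws. The new spectrum matches local power sums of the old one and does not depend on the radial laws. For bounded spectra, we also compute the high-dimensional limit of the cost in three regimes. It is given by the arithmetic mean of the eigenvalues, by an explicit one-dimensional integral, or by their harmonic mean.
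\end{abstract}

\section{Introduction}

For $i=0,1$, let $P_i=\mathcal E_2(m_i,\Sigma_i,\nu_i)$ be the law of $m_i+R_i\Sigma_i^{1/2}U$. Here $\Sigma_i$ is positive definite, $U$ is uniform on the unit sphere of $\R^d$, and $R_i\sim\nu_i$ is nonnegative and independent of $U$, with $\E R_i^2=d$. With the \emph{Bures matrix} $K=(\Sigma_0^{1/2}\Sigma_1\Sigma_0^{1/2})^{1/2}$, write
\begin{equation}\label{eq:Gamma}
W_2^2(P_0,P_1)=|m_0-m_1|^2+\tr(\Sigma_0+\Sigma_1-2K)+\Gamma(P_0,P_1).
\end{equation}
Gelbrich \cite{Gel} proved that the \emph{generator effect} $\Gamma$ is nonnegative and vanishes if $\nu_0=\nu_1$. The spherical case was solved by Cuesta-Albertos, R\"uschendorf and Tuero-D\'iaz \cite{CRT}. Wong \cite[Section~8]{SM} noted the bound
\begin{equation}\label{eq:Wong}
\Gamma\le U_{\rm Wong}:=\frac{\tr K}{d}\,\delta_R^2,\qquad \delta_R:=W_2(\nu_0,\nu_1),
\end{equation}
and asked for lower bounds that involve the radial laws.

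The strongest general result known to us is due to Ansari and R\"uschendorf \cite{AR}. They identify $\Gamma$ with a transport cost in $\R_+^k$, where $k$ is the number of distinct eigenvalues of $K$; see Theorem~\ref{thm:AR}. They also give computable bounds $L_K\le\Gamma\le U_K$. Two difficulties remain. The reduction gains nothing for a simple spectrum, and the two bounds can be far apart. In one of their examples, $U_K-L_K$ is bounded only by $96\%$ of $U_{\rm Wong}$.

\subsubsection*{Dimension-free reduction}

Our first result, Theorem~\ref{thm:main}, removes the dependence on $k$ and $d$. It replaces $K$ by a matrix with few distinct eigenvalues, uniformly over all radial laws. With $k'$ distinct eigenvalues, the error is at most
\[
\exp\Bigl(-c\,\frac{(\log k')^2}{\log\log k'}\Bigr)\tr K
\]
for large $k'$, which decays faster than every power of $k'$. Rounding the eigenvalues to a grid gives only an algebraic rate. We assume no density, no smoothness and no moments beyond the second.

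The reason for the fast rate is a rigidity of optimal couplings. On a group of nearby eigenvalues, the two coupled vectors differ essentially by a factor $e^{q(K)}$, where $q$ is a random polynomial of low degree. We prove this by testing optimality against diffusions that commute with such factors. It follows that the cost depends on the group almost only through its first power sums.

Several tools have precedents. Daskalakis and Papadimitriou \cite{DP} showed that matching power sums makes sums of indicators close in total variation; Lemma~\ref{lem:TV} is an analogue for quadratic forms. Resampling along the orbits of a group is the generalized Gibbs step of Liu and Sabatti \cite{LS}. The removal of points of high leverage follows the idea of Dunagan and Vempala \cite{DV}. The passage to few distinct values with given power sums is the argument behind Timofte's degree principle \cite{Tim}. For Gaussian measures, Baptista, Hosseini and Hsu \cite{BHH} observed that a low-rank change of covariance typically produces an optimal map that acts on a whole Krylov subspace. This suggests why only an approximate reduction can be expected.

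\subsubsection*{Explicit formulas}

Our second result, Theorem~\ref{thm:limit}, gives the limit of $\Gamma$ as $d\to\infty$ for bounded spectra. It determines the asymptotic value in examples where the bounds of \cite{AR} stay apart; see Table~\ref{tab}. It also shows that the dimension in Theorem~\ref{thm:main} must grow as $\eps\to0$.

\subsubsection*{Organization of the paper}

Section~\ref{sec:frame} fixes the framework. Section~\ref{sec:main} states the results and what they leave open, and Section~\ref{sec:ex} gives examples. Auxiliary results and proofs are in the appendix.

\section{Mathematical framework}\label{sec:frame}

\subsection{The generator effect as a function of $K$}

Let $\eta_i=\law(R_iU)$. For a positive semidefinite matrix $K$, put
\[
G(K):=\min\E\bigl[(Z_0-Z_1)^\top K(Z_0-Z_1)\bigr]=2\tr K-2\Theta(K),\qquad
\Theta(K):=\max\E[Z_0^\top KZ_1],
\]
where the extrema are over all couplings of $Z_0\sim\eta_0$ and $Z_1\sim\eta_1$.

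\begin{theorem}[{\cite[Propositions 2.3 and 2.5, Theorem 3.1]{AR}}]\label{thm:AR}
If $K$ is the Bures matrix, then $\Gamma(P_0,P_1)=G(K)$. If a positive definite $K$ has distinct eigenvalues $\kappa_1,\dots,\kappa_k$ with multiplicities $n_1,\dots,n_k$, then
\begin{equation}\label{eq:AR}
G(K)=\cW_{2,\kappa}^2(\beta_0,\beta_1):=\min_{\gamma\in\Pi(\beta_0,\beta_1)}\int\sum_{j=1}^k\kappa_j(r_j-s_j)^2\,\gamma(\mathrm dr,\mathrm ds),
\end{equation}
where $\beta_i=\law(R_i\sqrt{D_1},\dots,R_i\sqrt{D_k})$ and $D\sim\mathrm{Dirichlet}(n_1/2,\dots,n_k/2)$ is independent of $R_i$.
\end{theorem}

By continuity, \eqref{eq:AR} remains true if some $\kappa_j$ coincide or vanish. Since $G$ is orthogonally invariant, we take $K=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ from now on. Each coordinate of $Z_i$ has variance one. Hence $G$ is homogeneous, nondecreasing in each $\lambda_j$, and
\begin{equation}\label{eq:lip}
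|G(K)-G(K')|\le4\sum_j|\lambda_j-\lambda_j'|,\qquad G(K)\ge\Delta_1\tr K,
\end{equation}
where $\Delta_1$ is the squared Wasserstein distance between the one-dimensional marginals of $\eta_0$ and $\eta_1$.

\subsection{Changing directions within a group of coordinates}\label{sec:dir}

Let $J$ be a set of $n$ indices, and let $K_J$ be the corresponding block of $K$. Given a coupling, write $Z_{i,J}=\rho_ix_i/|x_i|$, where $\rho_i=|Z_{i,J}|$. By rotational invariance we can take $x_i$ standard Gaussian in $\R^n$ and independent of $\xi_i:=(\rho_i,Z_{i,J^c})$. Call any pair $(x_0,x_1)$ with these two properties \emph{admissible}. Replacing one admissible pair by another, with $(\xi_0,\xi_1)$ unchanged, gives another coupling of $\eta_0$ and $\eta_1$. The group $J$ contributes $n\,\E[T\varphi(x_0,x_1)]$ to $\E[Z_0^\top KZ_1]$, where
\[
T:=\frac{\rho_0\rho_1}{n},\qquad\varphi(x,y):=\frac{x^\top K_Jy}{|x||y|}.
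\]
Since $\E\rho_i^2=n$, the Cauchy--Schwarz inequality gives $\E T\le1$ and
\begin{equation}\label{eq:CS}
\E[T1_E]\le\Pp(E)^{1/2}\quad\text{if $E$ is independent of $\xi_0$ or of $\xi_1$.}
\end{equation}

\begin{lemma}[Averaging]\label{lem:avg}
Let $K_J\neq0$, and let $\bar K$ arise from $K$ by replacing the $\lambda_j$, $j\in J$, by their mean $\bar\lambda$. Then
\[
\E\bigl(|K_J^{1/2}Z_{i,J}|-\bar\lambda^{1/2}\rho_i\bigr)^2\le\frac{2\tr K_J^2}{\tr K_J}
\qquad\text{and}\qquad|G(K)-G(\bar K)|\le6\,(\tr K_J^2)^{1/2}.
\]
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Reduction to few eigenvalues}

\begin{theorem}[Dimension-free spectral reduction]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $d\ge1$, every positive definite $K\in\R^{d\times d}$ and every $0<\eps\le1/10$, there is a positive definite $K'\in\R^{d\times d}$ with $\|K'\|\le2\|K\|$ and at most
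\[
k(\eps):=\exp\Bigl(C\sqrt{\log(1/\eps)\,\log\log(1/\eps)}\Bigr)
\]
distinct eigenvalues such that
\[
|G(K)-G(K')|\le\eps\tr K\qquad\text{for all radial laws $\nu_0,\nu_1$.}
\]
In particular, let $K$ be the Bures matrix of $P_0,P_1$, and form $\kappa',\beta_0',\beta_1'$ from $K'$ as in Theorem~\ref{thm:AR}. Then $\beta_0',\beta_1'$ are laws in dimension at most $k(\eps)$, and
\[
\Bigl|W_2^2(P_0,P_1)-|m_0-m_1|^2-\tr(\Sigma_0+\Sigma_1-2K)-\cW_{2,\kappa'}^2(\beta_0',\beta_1')\Bigr|\le\eps\tr K .
\]
\end{theorem}

The core of the proof is the following comparison.

\begin{proposition}[Matching power sums]\label{prop:match}
There is an absolute constant $C_0$ with the following property. Let $L\ge2$ be an integer, $0<\delta\le1/C_0$, $M=(2L)^{L+1}$, and let $B\ge2M/\delta$ be an integer. Let $K,K'$ be nonnegative diagonal matrices whose entries $\lambda_j,\lambda_j'$ agree outside a set $J$ of $n$ indices. Assume that
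\begin{enumerate}
\item $\lambda_j,\lambda_j'\in[\lambda_*,(1+\delta)\lambda_*]$ for $j\in J$, and these $\lambda_j$ take more than $M$ distinct values;
\item $\max_{j\in J}p(\lambda_j)^2\le B^{-C_0}\sum_{j\in J}p(\lambda_j)^2$ for all polynomials $p$ of degree at most $M$;
\item $\sum_{j\in J}\lambda_j^r=\sum_{j\in J}(\lambda_j')^r$ for $r=1,\dots,B^3$.
\end{enumerate}
Then $|G(K)-G(K')|\le\lambda_*n^{C_0}\delta^{L/10}$ for all radial laws.
\end{proposition}

\begin{remark}
By \eqref{eq:lip}, the relative error in Theorem~\ref{thm:main} is at most $\eps/\Delta_1$. For Gaussian and Student-$t$ laws with fixed degrees of freedom, $\Delta_1$ does not depend on $d$. For these pairs the reduction is therefore dimension-free in relative error as well.
\end{remark}

\subsection{The generator effect in high dimension}

For a compactly supported probability measure $\mu$ on $[0,\infty)$ and $\alpha_0,\alpha_1\ge-1$, put
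\[
u(s)=\int\frac{\lambda^2}{s^2+\lambda^2}\,\mu(\mathrm d\lambda),\qquad v(s)=\int\frac{s\lambda}{s^2+\lambda^2}\,\mu(\mathrm d\lambda),
\]
\begin{equation}\label{eq:F}
F_{\alpha_0,\alpha_1}(\mu)=\frac{\alpha_0+\alpha_1}{2}\int\lambda\dd\mu-\frac1\pi\int_0^\infty\log\bigl[(1+\alpha_0u)(1+\alpha_1u)+\alpha_0\alpha_1v^2\bigr]\dd s .
\end{equation}

\begin{theorem}[Three regimes]\label{thm:limit}
Let $d\to\infty$, with $K$ and the radial laws depending on $d$. Assume that $\|K\|$ is bounded and that the empirical distribution of the eigenvalues of $K$ converges weakly to $\mu$.
\begin{enumerate}
\item If $\delta_R\to\infty$, then $\Gamma/\delta_R^2\to\int\lambda\dd\mu$.
\item If $\law(R_i-\sqrt d)\to N(0,(1+\alpha_i)/2)$ in $W_2$ for $i=0,1$, then $\Gamma\to F_{\alpha_0,\alpha_1}(\mu)$.
\item If $\|K^{-1}\|$ is bounded, $\sigma_d\to0$, and $\law((R_i-\sqrt d)/\sigma_d)\to\varrho_i$ in $W_2$ for $i=0,1$, then
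\[
\Gamma/\sigma_d^2\to W_2^2(\varrho_0,\varrho_1)\Big/\int\lambda^{-1}\dd\mu .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[No reduction to a fixed dimension]\label{cor:no}
In Theorem~\ref{thm:main}, $k(\eps)$ cannot be replaced by a constant.
\end{corollary}

\begin{remark}[What remains open]
We do not know the optimal growth of $k(\eps)$. In particular, we could not decide whether a power of $\log(1/\eps)$ suffices. The constant $C$ from our proof is large, so Theorem~\ref{thm:main} is a structural statement and not a practical algorithm. We obtain no closed formula for $\Gamma$ in a fixed dimension.
\end{remark}

\section{Examples}\label{sec:ex}

Part (i) of Theorem~\ref{thm:limit} covers Gaussian versus Student-$t$ laws, and two different Student-$t$ laws, with fixed degrees of freedom. In part (ii), the Gaussian law has $\alpha=0$, the uniform laws on the sphere and the ball have $\alpha=-1$, and the Student-$t$ law with $d/\alpha$ degrees of freedom has parameter $\alpha>0$. For example, the limit for Gaussian versus sphere or ball is
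\[
F_{0,-1}(\mu)=-\frac1\pi\int_0^\infty\log\Bigl(\int\frac{s^2}{s^2+\lambda^2}\,\mu(\mathrm d\lambda)\Bigr)\dd s-\frac12\int\lambda\dd\mu .
\]
Part (iii) covers sphere versus ball, with $\sigma_d=d^{-1/2}$. Here $\varrho_0$ is the point mass at $0$ and $\varrho_1$ is the law of $1-\mathrm{Exp}(1)$, so $W_2(\varrho_0,\varrho_1)=1$.

Table~\ref{tab} uses three spectra from \cite{AR}, normalized there by $\tr K=d^2$. For $K_2/d$, the law $\mu$ has masses $1/5$ at $3$ and $4/5$ at $1/2$. For $K_5/d$, it is uniform on $\{2,3/2,1,1/3,1/6\}$. For $K_{\rm ar}/d$, it is uniform on $[0,2]$. The last row follows from (iii) and monotonicity, by raising the eigenvalues to at least $a$ and letting $a\downarrow0$. The power spectrum of \cite{AR} is unbounded after this scaling, so only Theorem~\ref{thm:main} applies to it.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Radial pair & $K$ & Quantity & Bounds in \cite[Table 4]{AR} & Limit as $d\to\infty$\\
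\midrule
$N$--Sphere & $K_2$ & $\Gamma/d$ & $[0.265,\,0.318]$, $d=100$ & $3-\sqrt{29}/2\approx0.307$\\
$N$--Sphere & $K_{\rm ar}$ & $\Gamma/d$ & $[0.166,\,0.329]$, $d=10^6$ & $\approx0.26$\\
Sphere--Ball & $K_2$ & $\Gamma$ & $[0.490,\,0.613]$, $d=100$ & $3/5$\\
Sphere--Ball & $K_5$ & $\Gamma$ & $[0.166,\,0.625]$, $d=10^6$ & $30/67\approx0.448$\\
Sphere--Ball & $K_{\rm ar}$ & $\Gamma$ & $[10^{-5},\,0.964]$, $d=10^6$ & $0$\\
\bottomrule
\end{tabular}
\caption{Limits from Theorem~\ref{thm:limit}. For the two $K_2$ rows, the discretizations in \cite{AR} give $0.309$ and $0.59$ at $d=100$.}\label{tab}
\end{table}

\appendix
\section{Auxiliary results}\label{app:aux}

Throughout this section we assume the hypotheses of Proposition~\ref{prop:match}, with $\lambda_*=1$ and $J=\{1,\dots,n\}$. We write $\lambda=(\lambda_j)_{j\in J}$. Products and functions of vectors are taken coordinatewise. In matrix products a vector stands for its diagonal matrix, and $Q[y]$ denotes a matrix $Q$ applied to a vector $y$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Put
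\[
\cV_r=\{p(\lambda):\deg p\le(2L)^r\}\subset\R^n,\qquad r=0,\dots,L+1.
\]
These spaces contain the constants and have dimension at most $B$.

Let $\pi_0,\dots,\pi_M$ be the orthonormal polynomials of the counting measure on the $\lambda_j$. By hypothesis (iii), they are also orthonormal for the $\lambda_j'$. Let $\Phi=(\pi_a(\lambda_j))_{j,a}$ and $\Phi'=(\pi_a(\lambda_j'))_{j,a}$. By hypotheses (ii) and (iii), their rows satisfy $\sum_j|\Phi_{j\cdot}'|^4=\sum_j|\Phi_{j\cdot}|^4\le B^{1-C_0}$. Thus all rows of both matrices have norm at most $\ell:=B^{(1-C_0)/4}$. This is the only consequence of hypothesis (ii) that we use, so everything below is symmetric in $\lambda$ and $\lambda'$. It gives
\begin{equation}\label{eq:flat}
|v|_\infty\le\ell|v|\quad(v\in\cV_{L+1}),\qquad\|y\Phi\|_F\le\ell|y|\quad(y\in\R^n),\qquad n\ge\ell^{-2}.
\end{equation}
Let $\Phi_r$ consist of the columns of $\Phi$ that span $\cV_r$, and let $\Pi_r=\Phi_r\Phi_r^\top$.

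The letter $C$ denotes absolute constants that do not depend on $C_0$. In this section, $\lesssim$ and $O(\cdot)$ allow a factor $B^C$. We choose $C_0$ so large that each of the finitely many quantities below that is $\lesssim\ell^{1/2}$ is at most $\delta$. This is possible because $1/\delta\le B$. Since $B\ge L/\delta$, we also have $e^{-B/C}\le\delta^{2L}$. If $r\le L$, $v\in\cV_r$ and $|v|\le2B^3$, then $|v|_\infty\le\delta$. Hence the Taylor polynomial $\mathsf T(v)$ of degree $L$ of $e^v$ satisfies
\begin{equation}\label{eq:taylor}
|e^v-\mathsf T(v)|_\infty\le\delta^L,\qquad\mathsf T(v),\ \lambda\mathsf T(v)\in\cV_{r+1}.
\end{equation}

\subsection{Typical vectors}

For $\Lambda\ge1$, let $\Omega(\Lambda)$ be the set of $z\in\R^n$ with
\[
|z|_\infty\le\Lambda,\qquad|\Phi^\top[z^2-1]|\le\Lambda,\qquad\|\Phi^\top(z^2-1)\Phi\|\le\ell\Lambda .
\]

\begin{lemma}\label{lem:typ}
\begin{enumerate}
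\item A standard Gaussian vector $x$ satisfies $\Pp(x\notin\Omega(B^2))\le n^C\delta^{2L}$.
\item If $z\in\Omega(\Lambda)$ and $|h|\le a$, then $z+h\in\Omega(\Lambda+2\Lambda a+a^2)$.
\item If $z,z'\in\Omega(\Lambda)$ and $|z-z'|\le\ell^{-1/2}$, then the segment $[z,z']$ lies in $\Omega(\Lambda+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|v|\le1$ we have $\E e^{\pm\ip v{x^2-1}/4}\le C$, so $\Pp(|\ip v{x^2-1}|>B)\le Ce^{-B/4}$. Apply this to the columns of $\Phi$ and to products of two columns, which have norm at most $\ell$. Together with the Gaussian tail bound, this gives (i). Part (ii) follows from $|(z+h)^2-z^2|\le2\Lambda a+a^2$ and \eqref{eq:flat}. For (iii), put $h=z-z'$. Then $(tz+(1-t)z')^2=tz^2+(1-t)z'^2-t(1-t)h^2$, while $|\Phi^\top[h^2]|\le\ell|h|^2\le1$ and $\|\Phi^\top h^2\Phi\|\le\ell^2|h|^2\le\ell$.
\end{proof}

Let $H_r(z)=z\Phi_r(\Phi_r^\top z^2\Phi_r)^{-1}\Phi_r^\top z$ be the orthogonal projection onto $z\cV_r$. For $z,z'\in\Omega(\Lambda)$ with $\Lambda\lesssim1$, the definition of $\Omega$ and \eqref{eq:flat} give
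\begin{equation}\label{eq:H}
\|H_r(z)-z\Pi_rz\|\lesssim\ell,\qquad\|z\Pi_rz-z'\Pi_rz'\|\lesssim\ell|z-z'| .
\end{equation}

\subsection{Orbits and normal forms}

The space $\cV_r$ acts on $\R^n$ by $x\mapsto e^vx$. Consider the convex function
\[
\Psi_x(v)=\tfrac12|e^vx|^2-\ip1v,\qquad v\in\cV_r .
\]
If $x$ has no zero coordinate, then $\Psi_x$ is strictly convex and coercive. Denote its minimizer by $-q$, and put $\cN_r(x)=e^{-q}x$. This \emph{normal form} is the unique point of the orbit of $x$ on the slice $\mathcal S_r=\{z:z^2-1\perp\cV_r\}$. In particular $|\cN_r(x)|^2=n$. Let $\omega_x$ be the probability measure on $\cV_r$ with density proportional to $e^{-\Psi_x}$.

\begin{lemma}\label{lem:orb}
\begin{enumerate}
\item If $x\in\Omega(\Lambda)$ with $\Lambda\le2B^9$, then $\cN_r$ is well defined and smooth near $x$, and
\[
|q|\le\Lambda,\qquad|\cN_r(x)-x|\le2\Lambda^2,\qquad\|D\cN_r(x)-(I-x\Pi_rx)\|\lesssim\ell .
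\]
In particular, $\cN_r(\Omega(B^2))\subset\Omega(B^9)$.
\item If $x\in\Omega(B^2)$, then $\omega_x(|v|>B^3)\le e^{-B}$.
\item If $x$ is standard Gaussian, then the law of $(q,z)=(q,\cN_r(x))$ is proportional to
\begin{equation}\label{eq:law}
e^{-\Psi_z(q)}\det(\Phi_r^\top z^2\Phi_r)^{1/2}\dd q\dd\mathcal H(z),
\end{equation}
where $\mathcal H$ is surface measure on $\mathcal S_r$. For each $x$, the law of $e^vx$ with $v\sim\omega_x$ is the conditional law of a standard Gaussian vector given that it lies in the orbit of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Omega(\Lambda)$, the gradient of $\Psi_x$ at $0$ has norm at most $\Lambda$. On the ball $|v|\le B^{10}$, the Hessian $2\Phi_r^\top e^{2v}x^2\Phi_r$ lies between $I$ and $3I$. So there is a unique minimizer, it has norm at most $\Lambda$, and it depends smoothly on $x$. Moreover $|(e^{-q}-1)x|\le2\Lambda^2$. Differentiating $\Pi_r[e^{-2q}x^2-1]=0$ gives $D\cN_r(x)=(I-H_r(z))e^{-q}$ with $z=\cN_r(x)$. Now \eqref{eq:H} and Lemma~\ref{lem:typ}(ii) prove (i).

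For (ii), the same bounds give $\Psi_x(v)-\Psi_x(0)\le2B^2$ for $|v|\le1$. They also give $\Psi_x(v)-\Psi_x(0)\ge B^3|v|/4$ for $|v|=B^3$, and by convexity for $|v|\ge B^3$. Integrate in polar coordinates.

For (iii), the differential of $(q,z)\mapsto e^qz$ is $(\dot q,\dot z)\mapsto e^q(z\dot q+\dot z)$, and $z\cV_r$ is the normal space of $\mathcal S_r$ at $z$. So the Jacobian is $e^{\ip1q}\det(\Phi_r^\top z^2\Phi_r)^{1/2}$, which proves \eqref{eq:law}. Thus $q$ has law $\omega_z$ given $z$. Changing the base point within the orbit only translates $v$.
\end{proof}

\subsection{A contracting noise}

Fix $r$. For $z$ near $\Omega(2B^9)$, define
\[
g=\Pi_r[z^2],\qquad Q=\Phi_r(\Phi_r^\top gz^2\Phi_r)^{-1}\Phi_r^\top,\qquad S=\sqrt g-gzQz\sqrt g .
\]
Here $|g-1|\lesssim1$, $|g-1|_\infty\lesssim\ell$ and $\|\Phi_r^\top gz^2\Phi_r-I\|\lesssim\ell$. Since $S=\sqrt g\,(I-H_r(\sqrt gz))$, we have
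\begin{equation}\label{eq:tangent}
A:=SS^\top=g-gzQzg,\qquad S^\top[vz]=0\quad\text{for }v\in\cV_r .
\end{equation}
Let $b=\operatorname{div}A$, that is, $b_i=\sum_j\partial_jA_{ij}$.

\begin{lemma}\label{lem:contr}
Let $z,z'\in\Omega(B^9)$, $h=z-z'$, and $c\in\R^n$ with $|c-1|_\infty\le2\delta$. Then
\[
\ip{ch}{b(z)-b(z')}+\|\sqrt c\,(S(z)-S(z'))\|_F^2+|\cN_r(z)-\cN_r(z')|^2\le C\delta|h|^2 .
\]
\end{lemma}

\begin{proof}
We first compute $b$. The identity $Az\Phi_r=0$ holds for every positive vector $g$, regarded as a free parameter. Also $\partial_jg_a=2z_j(\Pi_r)_{ja}$. Hence the terms of $\operatorname{div}A$ in which $g$ is differentiated vanish. With $g$ frozen, $\partial_jQ_{il}=-2g_jz_jQ_{ij}Q_{jl}$. Writing $\vartheta=(Q_{jj})_j$, we obtain
\[
b=-gz\bigl(Q[g]+g\vartheta-2Q[g^2z^2\vartheta]\bigr).
\]
Put $y=g-1$. We have $Q[g]=Q[z^2]$, and $Q[gz^2v]=v$ for $v\in\cV_r$. The choice $v=1-y$ gives $Q[z^2]=1-y+Q[z^2y^2]$. Therefore
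\begin{equation}\label{eq:b}
b+z=z\bigl(y^2-g\,Q[z^2y^2]-g^2\vartheta+2g\,Q[g^2z^2\vartheta]\bigr).
\end{equation}

Let $\partial_h$ denote the derivative in direction $h$. On $\Omega(2B^9)$ we have $\partial_hg=2\Pi_r[zh]$ and $\|Q\|\le2$. By \eqref{eq:flat}, $\partial_hQ=-Q\,\partial_h(gz^2)\,Q$ satisfies $\|\partial_hQ\|_F\lesssim\ell|h|$. Consequently
\[
|y^2|+|\vartheta|\lesssim\ell,\qquad|\partial_h(y^2)|+|\partial_h\vartheta|\lesssim\ell|h| .
\]
Each term of \eqref{eq:b} contains $y^2$ or $\vartheta$, so the product rule gives
\begin{equation}\label{eq:Db}
|b+z|\lesssim\ell,\qquad|\partial_hb+h|\lesssim\ell|h| .
\end{equation}
The matrix $gzQz\sqrt g$ has rank at most $B$ and norm $\lesssim1$. Each term of its derivative contains a factor $w\Phi_r$, or its transpose, with $|w|\lesssim|h|$. Hence
\begin{equation}\label{eq:DS}
\|S-I\|_F\lesssim1,\qquad\|\partial_hS-\operatorname{diag}(\Pi_r[zh])\|_F\lesssim\ell|h| .
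\end{equation}

We claim that, for some orthogonal projection $H$,
\begin{align*}
b(z)-b(z')&=-h+O(\ell^{1/2}|h|),\\
\|S(z)-S(z')\|_F^2&\le|Hh|^2+O(\ell^{1/2}|h|^2),\\
\cN_r(z)-\cN_r(z')&=(I-H)h+O(\ell^{1/2}|h|).
\end{align*}
If $|h|>\ell^{-1/2}$, take $H=0$ and use the first bounds in \eqref{eq:Db} and \eqref{eq:DS}, together with $|\cN_r(z)-z|\lesssim1$. If $|h|\le\ell^{-1/2}$, take $H=H_r(z)$. By Lemma~\ref{lem:typ}(iii) and \eqref{eq:H}, every point $z_t$ of the segment lies in $\Omega(2B^9)$ and satisfies $\|z_t\Pi_rz_t-H\|\lesssim\ell^{1/2}$. Integrate the derivative bounds in \eqref{eq:Db}, \eqref{eq:DS} and Lemma~\ref{lem:orb}(i) along the segment, using $|\Pi_r[z_th]|^2=h^\top z_t\Pi_rz_th$. This proves the claim. The lemma follows because $-|h|^2+|Hh|^2+|(I-H)h|^2=0$.
\end{proof}

\subsection{Quadratic statistics}

\begin{lemma}\label{lem:TV}
For standard Gaussian $x$, the laws of $\Phi^\top[x^2-1]$ and $\Phi'^\top[x^2-1]$ have total variation distance at most $n^C\delta^{2L}$.
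\end{lemma}

\begin{proof}
The first characteristic function is $f(t)=\prod_je^{-i\theta_j}(1-2i\theta_j)^{-1/2}$, where $\theta=\Phi[t]$. Let $\tilde f$ be the second. For $|t|\le B^2$ we have $|2\theta_j|\le1/2$, and
\[
\log f(t)=\sum_{a\ge2}\frac{(2i)^a}{2a}\sum_j\theta_j^a .
\]
The terms with $a\le B^2$ agree for $f$ and $\tilde f$, by hypothesis (iii). Hence $|f-\tilde f|\le2n2^{-B^2}$ on this ball. For all $t$, we have $\sum_j\theta_j^2=|t|^2$ and $\theta_j^2\le|t|^2/(4B^2)$. Concavity of the logarithm then gives $|f(t)|\le(1+|t|^2/B^2)^{-B^2}$, and likewise for $\tilde f$. The integral of this bound over $|t|>B^2$ is at most $2^{-B^2}$. By Fourier inversion, the two densities differ by at most $Cn(2B^2)^B2^{-B^2}$. Integrate this over the ball of radius $B^2$, and use Lemma~\ref{lem:typ}(i) outside it.
\end{proof}

\section{Proofs}

\subsection{Proofs of Section~\ref{sec:frame}}

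\begin{proof}[Proof of Lemma~\ref{lem:avg}]
For a uniform unit vector $V$ in $\R^n$, the variable $V^\top K_JV$ has mean $\bar\lambda$ and variance at most $2\tr K_J^2/n^2$. The first bound follows from $(\sqrt a-\bar\lambda^{1/2})^2\le(a-\bar\lambda)^2/\bar\lambda$ and $\E\rho_i^2=n$. By Cauchy--Schwarz, every coupling then satisfies
\[
\E[Z_{0,J}^\top K_JZ_{1,J}]\le\bar\lambda\,\E[\rho_0\rho_1]+2(2\tr K_J^2)^{1/2}.
\]
For $\bar K$ the same holds without the last term. If both vectors are given a common independent direction in $J$, the contribution of $J$ equals $\bar\lambda\E[\rho_0\rho_1]$ for both matrices. Thus $0\le\Theta(K)-\Theta(\bar K)\le2(2\tr K_J^2)^{1/2}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

For the next lemma and the proof of Proposition~\ref{prop:match}, we keep the setting of Appendix~\ref{app:aux}. We represent an optimal coupling for $K$ as in Section~\ref{sec:dir}. Then $(x_0,x_1)$ maximizes $\E[T\varphi]$ among admissible pairs.

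\begin{lemma}[Optimal couplings nearly preserve orbits]\label{lem:rigid}
We have $\E\bigl[T\,|\cN_L(x_0)-\cN_L(x_1)|^2\bigr]\le n^C\delta^L$.
\end{lemma}

\begin{proof}
Put $\tau_r=n^{-1}\E[T|\cN_r(x_0)-\cN_r(x_1)|^2]\le4$. Since $C^L\le B^C\le n^C$, it suffices to prove
\begin{equation}\label{eq:rec}
\tau_{r+1}\le C\delta\,\tau_r+n^C\delta^L,\qquad 0\le r<L .
\end{equation}

\emph{Step 1: a dynamics that preserves the Gaussian law.}
Let $S,A,b$ be the fields of Lemma~\ref{lem:contr} at level $r+1$. By Lemma~\ref{lem:typ}(ii), there is a smooth $\chi$ with values in $[0,1]$ that equals $1$ near $\Omega(B^9)$, is supported in $\Omega(2B^9)$, and has $|\nabla\chi|\le C$. Write $x=e^qz$ with $z=\cN_r(x)$. Keep $q$ fixed. If $|q|>B^2$, keep $z$ fixed too. Otherwise let $z$ solve
\[
\mathrm dz=\bigl(\chi^2b-\chi^2A[e^{2q}z]+A[\nabla\chi^2]\bigr)\dd t+\sqrt2\,\chi S\dd w_t ,
\]
where $w$ is a Brownian motion. The coefficients are smooth and compactly supported. The generator is
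\[
f\mapsto e^{|e^qz|^2/2}\operatorname{div}\bigl(e^{-|e^qz|^2/2}\chi^2A[\nabla f]\bigr).
\]
By \eqref{eq:tangent}, the process conserves $\Pi_{r+1}[z^2]$. It is also symmetric with respect to $\psi(\Pi_{r+1}[z^2])\,e^{-|e^qz|^2/2}\dd z$ for every smooth $\psi\ge0$.

Products of two elements of $\cV_r$ lie in $\cV_{r+1}$. We may therefore take for $\psi$ the product of $\det(\Phi_r^\top z^2\Phi_r)$ and an approximate identity in the variable $\Phi_r^\top[z^2-1]$. By the coarea formula, on the support of $\chi$ these measures converge to a multiple of the conditional law of $z$ given $q$ in \eqref{eq:law}. That law is therefore invariant, and $e^qz_t$ is standard Gaussian for all $t$.

\emph{Step 2: optimality.}
Run this dynamics from $x_0=e^{q_0}z_0$ and from $x_1=e^{q_1}z_1$, with the same independent Brownian motion. At every time the resulting pair is admissible. Let $\cL$ be the joint generator. Whenever $z_i$ moves, we have $|q_i|_\infty\le1$ and $|z_i|^2=n$, so $|\cL\varphi|\le n^C$ everywhere. Dynkin's formula and optimality give
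\begin{equation}\label{eq:opt}
\E[T\,\cL\varphi]\le0 .
\end{equation}

\emph{Step 3: the generator at typical points.}
Suppose $x_0,x_1\in\Omega(B^2)$. Then $|q_i|\le B^2$, $z_i\in\Omega(B^9)$, and $n/2\le|x_i|^2\le2n$. Put $h=z_0-z_1$ and $c=\lambda e^{q_0+q_1}$, so that $|c-1|_\infty\le2\delta$. Then
\[
\varphi=\frac{\ip c{z_0^2}+\ip c{z_1^2}-\ip c{h^2}}{2\ip{e^{2q_0}}{z_0^2}^{1/2}\ip{e^{2q_1}}{z_1^2}^{1/2}} .
\]
In the four brackets that do not contain $h$, replace the exponentials by their Taylor polynomials. By \eqref{eq:taylor}, this changes $\varphi$ and its first two derivatives by at most $n^C\delta^L$, and the four brackets become conserved quantities. Likewise $|A[e^{2q_i}z_i]|\le n^C\delta^L$, by \eqref{eq:tangent}. Hence, up to an error $n^C\delta^L$,
\[
\cL\varphi=-\frac{\ip{ch}{b(z_0)-b(z_1)}+\|\sqrt c\,(S(z_0)-S(z_1))\|_F^2}{|x_0||x_1|}.
\]
Since $\cN_{r+1}(z_i)=\cN_{r+1}(x_i)$, Lemma~\ref{lem:contr} gives
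\[
\cL\varphi\ge\frac1{2n}|\cN_{r+1}(x_0)-\cN_{r+1}(x_1)|^2-\frac{C\delta}n|h|^2-n^C\delta^L .
\]
By \eqref{eq:CS} and Lemma~\ref{lem:typ}(i), the event $E$ that some $x_i\notin\Omega(B^2)$ satisfies $\E[T1_E]\le n^C\delta^L$. Inserting both estimates into \eqref{eq:opt} proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
All orbits now refer to $\cV_L$. Primes mark objects built from $\lambda'$. We identify $\cV_L$ and $\cV_L'$ isometrically through the underlying polynomials. Put $\sigma=\delta^{L/5}$.

\emph{Step 1: moving the two vectors onto one orbit.}
Let $z_i=\cN_L(x_i)$. Conditionally on all previous variables, draw standard Gaussian vectors $\gamma_0,\gamma_1$, coupled so that $e^{\sigma\gamma_0}z_0=e^{\sigma\gamma_1}z_1$ with maximal probability. Let $F$ be the event that this equality fails, and put $\tilde x_i=e^{\sigma\gamma_i}x_i$. Outside $F$, the vectors $\tilde x_0$ and $\tilde x_1$ lie on the same orbit.

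Suppose that $\min_j|z_{0,j}|\ge\sigma$. Then the conditional probability of $F$ is at most $C|z_0-z_1|/\sigma^2$. This is trivial if $|z_0-z_1|>\sigma/2$. Otherwise the signs agree and $|\log(z_1/z_0)|\le2|z_0-z_1|/\sigma$, so the bound follows by comparing two shifted Gaussian laws. The event $\min_j|z_{0,j}|<\sigma$ is independent of $\xi_0$. It has probability at most $n^C\sigma$, because $|z_{0,j}|\ge|x_{0,j}|/2$ when $x_0\in\Omega(B^2)$. Lemma~\ref{lem:rigid} and \eqref{eq:CS} now give
\[
\E[T1_F]\le n^C(\delta^{L/2}\sigma^{-2}+\sigma^{1/2})\le n^C\delta^{L/10}.
\]
Each $\tilde x_i$ is independent of $\xi_i$, and its law is within $Cn\sigma$ of the standard Gaussian law in total variation. Passing from $(x_0,x_1)$ to $(\tilde x_0,\tilde x_1)$ changes $\E[T\varphi]$ by at most $Cn\sigma$.

\emph{Step 2: a kernel from $\lambda$ to $\lambda'$.}
By Lemma~\ref{lem:TV}, there is a coupling $(z,z')$ of two standard Gaussian vectors such that, with probability at least $1-n^C\delta^{2L}$,
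\begin{equation}\label{eq:same}
\ip{p(\lambda)}{z^2}=\ip{p(\lambda')}{z'^2}\quad\text{for all polynomials $p$ of degree at most $M$.}
\end{equation}
Define a Markov kernel $x\mapsto x'$ as follows. Draw $z$ from the conditional Gaussian law on the orbit of $x$, and write $x=e^{q(\lambda)}z$. Draw $z'$ given $z$ from the coupling above. Put $x'=e^{q(\lambda')}z'$. Call the outcome \emph{good} if \eqref{eq:same} holds, $z\in\Omega(B^2)$, $z'\in\Omega'(B^2)$ and $|q|\le B^3$.

Suppose that $x$ is standard Gaussian. By Lemma~\ref{lem:orb}(iii), so is $z$, and $q$ has law $\omega_z$ given $(z,z')$. By Lemmas~\ref{lem:typ}(i) and~\ref{lem:orb}(ii), the outcome is good with probability at least $1-n^C\delta^{2L}$. If $(z,z')$ satisfies the first three conditions, then \eqref{eq:taylor} and \eqref{eq:same} give $|\Psi_z-\Psi_{z'}'|\le n^C\delta^L$ on the ball of radius $B^3$. So $\omega_z$ and $\omega_{z'}'$ are within $n^C\delta^L$ in total variation. If $q$ had law $\omega_{z'}'$, then $x'$ would be exactly standard Gaussian. Thus the law of $x'$ is within $n^C\delta^L$ of the standard Gaussian law.

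\emph{Step 3: comparing the costs.}
Apply the kernel to $\tilde x_0$ and $\tilde x_1$. Outside $F$ use the same pair $(z,z')$ for both, which is possible because its law depends only on the orbit. On $F$ use independent draws. The $i$th outcome is independent of $\xi_i$, and it is good with probability at least $1-n^C\sigma$. Outside $F$,
\[
\varphi(\tilde x_0,\tilde x_1)=\frac{\ip{\lambda e^{q_0+q_1}}{z^2}}{\ip{e^{2q_0}}{z^2}^{1/2}\ip{e^{2q_1}}{z^2}^{1/2}},
\]
and $\varphi'(x_0',x_1')$ is the same expression in $\lambda'$ and $z'$. If both outcomes are good, the denominators are at least $n/4$, and the two values differ by at most $n^C\delta^L$ by \eqref{eq:taylor} and \eqref{eq:same}.

Finally, make each $x_i'$ exactly Gaussian by a maximal coupling that uses only $x_i'$ and fresh randomness. This alters $x_i'$ on an event that is independent of $\xi_i$ and has probability at most $n^C\sigma$. The resulting pair is admissible. Since $|\varphi|,|\varphi'|\le2$, the bound \eqref{eq:CS} yields
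\[
\Theta(K')\ge\Theta(K)-n^C\delta^{L/10}.
\]
By symmetry the same holds with $K$ and $K'$ exchanged. The traces are equal, and we may take $C_0$ larger than the final exponent. This proves the proposition for $\lambda_*=1$. The general case follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\tr K=1$ and that $\eps$ is smaller than an absolute constant. It suffices to reach the error $11\eps$. Put
\[
t=\log\frac1\eps,\quad L=\Bigl\lceil\sqrt{t/\log t}\,\Bigr\rceil,\quad\delta=\eps^{(20C_0+40)/L},\quad M=(2L)^{L+1},\quad B=\lceil2M/\delta\rceil .
\]
Then $L\ge2$, $\delta\le1/C_0$, $t\le B$ and $\log B=O(\sqrt{t\log t})$.

Replace all eigenvalues that are at most $\eps^2$ by their mean. Their squares sum to at most $\eps^2$, so by Lemma~\ref{lem:avg} the error is at most $6\eps$. Fewer than $\eps^{-2}$ eigenvalues remain. Round them up to multiples of $\eps^3$, at a cost of at most $4\eps$ by \eqref{eq:lip}. Split them into $O(t/\delta)$ classes, each contained in an interval $[\lambda_*,(1+\delta)\lambda_*]$ whose left endpoint belongs to the class.

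Fix a class $J$. As long as it contains more than $M$ distinct values and hypothesis (ii) of Proposition~\ref{prop:match} fails, remove an index $j$ at which it fails. The removed eigenvalues are kept unchanged. To count the removals, consider
\[
\det\Bigl(\sum_{j\in J}\lambda_j^{a+b}\Bigr)_{a,b=0}^M=\sum_{I\subset J,\ |I|=M+1}\ \prod_{i<j\text{ in }I}(\lambda_i-\lambda_j)^2 .
\]
While more than $M$ distinct values remain, this lies between $\eps^{3M(M+1)}$ and $\eps^{-2(M+1)}$. Removing $j$ multiplies it by
\[
1-\max_{\deg p\le M}\frac{p(\lambda_j)^2}{\sum_{i\in J}p(\lambda_i)^2}\le1-B^{-C_0}.
\]
So at most $1+5(M+1)^2tB^{C_0}$ indices are removed.

If at most $M$ distinct values remain, keep them. Otherwise, choose $\lambda'\in[\lambda_*,(1+\delta)\lambda_*]^J$ to maximize the power sum of order $B^3+1$, subject to hypothesis (iii). At most $B^3$ distinct values of $\lambda'$ lie in the interior of the interval. Indeed, at $B^3+1$ distinct interior values, the first $B^3+1$ power sums would be local coordinates by the Vandermonde determinant, contradicting maximality. Thus $\lambda'$ takes at most $B^3+2$ values. By Proposition~\ref{prop:match}, replacing $\lambda$ by $\lambda'$ on $J$ costs at most $2\eps^{-2C_0}\delta^{L/10}=2\eps^4$.

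Treat the nonempty classes one after another. There are fewer than $\eps^{-2}$ of them, so the total error is at most $11\eps$. The final matrix has at most $B^{O(1)}$ distinct eigenvalues and norm at most $(1+\eps)(1+\delta)\|K\|$. Its construction did not involve the radial laws. The last assertion of the theorem follows from \eqref{eq:Gamma} and Theorem~\ref{thm:AR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\lambda^*$ be a bound for $\|K\|$.

(i) We have $|K^{1/2}(Z_0-Z_1)|\ge\bigl||K^{1/2}Z_0|-|K^{1/2}Z_1|\bigr|$. Lemma~\ref{lem:avg} with $J=\{1,\dots,d\}$ therefore gives $\sqrt\Gamma\ge\sqrt{U_{\rm Wong}}-\sqrt{8\lambda^*}$. Combine this with \eqref{eq:Wong}.

(ii) Suppose first that $K$ consists of a fixed number $k$ of scalar blocks, with values converging to $\kappa_j\ge0$ and proportions $n_j/d\to w_j>0$. Put $e=(\sqrt{w_j})_j$ and $C_i=I+\alpha_iee^\top$. We have
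\[
R_i\sqrt{D_j}-\sqrt{n_j}=(R_i-\sqrt d)\sqrt{D_j}+\bigl(\sqrt{dD_j}-\sqrt{n_j}\bigr).
\]
By the delta method, the vector of the last terms converges in law to $N(0,\frac12(I-ee^\top))$. Its fourth moments are bounded. So the vector on the left converges in $W_2$ to $N(0,C_i/2)$. Write $\kappa=\operatorname{diag}(\kappa_j)$, and let $a_1,\dots,a_k$ be the eigenvalues of $C_1^{1/2}\kappa C_0\kappa C_1^{1/2}$. By \eqref{eq:AR} and the Gaussian formula \cite{Gel},
\[
\Gamma\to\frac{\alpha_0+\alpha_1}2\,e^\top\kappa e-\sum_j(\sqrt{a_j}-\kappa_j).
\]
The classical identity $\pi(\sqrt a-\sqrt{a'})=\int_0^\infty\log\frac{s^2+a}{s^2+a'}\dd s$ turns the sum into $\pi^{-1}\int_0^\infty\log\mathcal D(s)\dd s$, where
\[
\mathcal D(s)=\frac{\det(s^2I+\kappa C_0\kappa C_1)}{\det(s^2I+\kappa^2)}.
\]
For $\alpha_1>-1$, the numerator equals
\[
(1+\alpha_1)\det\Bigl(s^2I+\kappa^2+\alpha_0\kappa ee^\top\kappa-\frac{\alpha_1s^2}{1+\alpha_1}ee^\top\Bigr).
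\]
The formula for the determinant of a rank-two update gives $\mathcal D=(1+\alpha_0u)(1+\alpha_1u)+\alpha_0\alpha_1v^2$. This extends to $\alpha_1=-1$ by continuity, and proves (ii) for block matrices.

The matrix with eigenvalues $a_j$ differs from $\kappa^2$ by rank at most three. By interlacing, $|\log\mathcal D(s)|\le3\log(1+c/s^2)$, where $c$ depends only on $\lambda^*,\alpha_0,\alpha_1$. This integrable bound passes to weak limits of the spectral law. Hence $F_{\alpha_0,\alpha_1}$ is weakly continuous on the laws on $[0,\lambda^*]$.

For general $K$, split the ordered eigenvalues into $k$ consecutive groups of nearly equal size. Replace each group by its minimum, or by its maximum. By monotonicity, $\Gamma$ lies between the costs of these two block matrices. Along subsequences, their spectral laws converge to limits within $W_1$-distance $\lambda^*/k$ of $\mu$. Let $k\to\infty$.

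(iii) Write $\sigma=\sigma_d$, $s_i=R_i-\sqrt d$, $h=d/\tr K^{-1}$ and $A=hK^{-1}$. Then $U^\top AU\to1$ in $L^2$. For a coupling $Z_i=R_iU_i$ we have $R_0-R_1\le\ip{U_0}{Z_0-Z_1}$, and symmetrically. Hence
\[
h(R_0-R_1)^2\le\max_i(U_i^\top AU_i)\,(Z_0-Z_1)^\top K(Z_0-Z_1).
\]
Since $(R_0-R_1)^2/\sigma^2$ is uniformly integrable, this gives $\Gamma\ge h\delta_R^2-o(\sigma^2)$.

For the upper bound, note that $\E s_i=-\E s_i^2/(2\sqrt d)$, so $\varrho_i$ is centered. The bound \eqref{eq:Wong} does not need the normalization of the radii. By the triangle inequality, we may therefore assume that $s_i/\sigma$ has a fixed centered law with bounded support. Couple $s_0,s_1$ comonotonically and independently of a standard Gaussian vector $x$ with direction $U$. Let $V_i$ be the direction of $(I+2s_iA/\sqrt d)^{1/2}x$, and put $Y_i=(\sqrt d+s_i)V_i$. Taylor expansion gives
\[
Y_i=\sqrt d\,U+s_iAU+s_i(1-U^\top AU)U+O(\sigma^2).
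\]
Thus $\E[(Y_0-Y_1)^\top K(Y_0-Y_1)]=h\delta_R^2+o(\sigma^2)$. It remains to show that $W_2(\law Y_i,\eta_i)=o(\sigma)$.

Let $f_s$ be the density of $N(0,I+2sA/\sqrt d)$ with respect to $N(0,I)$. Then
\[
\E[f_s(x)f_{s'}(x)]=\det(I-4ss'A^2/d)^{-1/2}=1+2ss'\tr A^2/d+O(\sigma^4).
\]
Taking $s=s'$ shows that the law of $(s_i,V_i)$ is within $O(\sigma)$ of the product of its marginals in total variation. So we can make $s_i$ independent of $V_i$, keeping its law, by changing it with probability $O(\sigma)$. This moves $Y_i$ by $O(\sigma^{3/2})$ in $L^2$. Averaging over $s,s'$ and using $\E s_i=0$ shows that the law of $V_i$ has $\chi^2$-divergence, and hence relative entropy, $O(\sigma^4)$ with respect to the uniform law. Talagrand's inequality on the unit sphere \cite{OV} bounds the squared Wasserstein distance to the uniform law by $2/(d-2)$ times the relative entropy. Making $V_i$ uniform therefore moves $Y_i$ by $O(\sigma^2)$ in $L^2$.
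\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
Suppose that a constant suffices. Take $K=\operatorname{diag}(j/d)_{j\le d}$ and $\eps=d^{-2}$, so that $\mu$ is uniform on $[0,1]$. Along a subsequence, the spectral laws of the matrices $K'$ converge to a finitely supported law $\mu'$. Theorem~\ref{thm:limit}(ii), applied to Gaussian and Student-$t$ laws, gives $F_{0,\alpha}(\mu')=F_{0,\alpha}(\mu)$ for all $\alpha>0$. Expanding \eqref{eq:F} at $\alpha=0$ shows that $\int_0^\infty u^r\dd s$ is the same for $\mu$ and $\mu'$, for every $r\ge2$. These numbers are the moments of the image of $u^2\dd s$ under $u$, a finite measure on $[0,1]$. They determine the continuous nonincreasing function $u$. By uniqueness of the Stieltjes transform, $u$ determines the spectral law. So $\mu'=\mu$, a contradiction.
\end{proof}

\end{document}
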